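\documentclass[a4paper]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\renewcommand{\thesection}{\thechapter.\arabic{section}}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.}\quad{\it #2}\par\noindent}

\begin{document}
\title{The Eisenbud--Goto bound for reduction numbers\\
in large degree and in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{chapter}{-1}

\chapter{Introduction}

\section{Overview of the results.}

Let $k$ be an algebraically closed field of any characteristic. Let
$X\subset\bP^{n+e}$ be an integral nondegenerate variety of dimension
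$n\ge1$, codimension $e\ge1$ and degree $d$. No condition is placed on
its singularities. Write $I$ for its ideal and $R$ for its homogeneous
coordinate ring, and put
$$N=n+1,\qquad A=R/(x_0,\dots,x_n),$$
where $x_0,\dots,x_n$ are general linear forms. The {\it reduction
number} of $X$ is
$$r(X)=\max\{m : A_m\ne0\}.$$
It is the largest degree of a minimal generator of $R$ as a module over
the Noether normalization $k[x_0,\dots,x_n]$. By semicontinuity, no
other linear system of parameters gives a smaller value.

The reduction number is at most the Castelnuovo--Mumford regularity of
$R$ \cite{Tru87}. The conjecture $\operatorname{reg}R\le d-e$ of
Eisenbud and Goto \cite{EG84} therefore predicts
$$(\mathrm{EG})\qquad r(X)\le d-e.$$
The conjecture on regularity is false, and no polynomial in $d$ bounds
the regularity \cite{MP18}. This leaves the problem of whether (EG)
holds. We prove that, in each dimension, it holds for all but finitely
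many values of $d-e$. The threshold does not depend on the
characteristic.

\begin{thm}\label{main}
With the notation above:
\begin{enumerate}
\item $r(X)\le\max\{\,d-e,\ (2n+3)^{n+1}\,\}$. In particular,
{\rm(EG)} holds whenever $d-e\ge(2n+3)^{n+1}$.
\item $r(X)\le\max\{\,d-e+2(n+1),\ 5(n+1)^3\,\}$.
\end{enumerate}
\end{thm}

The estimates used in the proof also give a bound of Castelnuovo type.
For fixed $e>n+1$ and large $d$, it improves on (EG) by a constant
factor.

\begin{thm}\label{cast}
With the notation above,
$$r(X)<(n+1)\max\left\{\frac de,\ 2\sqrt d\right\}+\sqrt d .$$
\end{thm}

Equality holds in (EG) for varieties of every dimension and arbitrarily
large degree. In Theorem \ref{cast}, the term $(n+1)d/e$ is
asymptotically sharp when $n+1$ divides $e$, and a term of order
$\sqrt d$ is necessary. The examples are in \S\ref{examples}.

\section{Outline of the paper.}

\subsection{Hilbert function of the Artinian reduction.}
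Chapter 1 shows that $A_m$ is small when $m$ is large: its dimension is
at most about $Nd/m$. If the equations of degree $m$ also have no common
zero on $\{x_0=\dots=x_n=0\}$, then $A$ vanishes within $\dim A_m$
further degrees. Theorem \ref{cast} follows once the base locus of
$I_m$ is controlled.

\subsection{Lifting equations from a linear section.}
The cones obtained by projecting $X$ from $e-1$ of its own points have
degree at most $d-e+1$. Used as they stand, they lead to Theorem
\ref{main} (2), with its loss of $2N$. On a general $\bP^e$ through its
vertex, such a cone is a union of hyperplanes. Chapter 2 shows that
$2N$ of these hyperplanes may be moved off the vertex, and that the new
union is still cut out by an equation of $X$. We write the product on a
generically finite cover and bring it down by a linear map, which
Frobenius provides.

\subsection{The bound {\rm(EG)}.}
Chapter 3 uses the $2N$ movable factors to remove the loss.

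\section{Earlier work and current status.}

The bound (EG) follows from the sharp regularity bounds for curves
\cite{GLP83} and for smooth surfaces in characteristic zero
\cite{Laz87}. Hoa and St\"uckrad proved it for simplicial toric
varieties \cite{HS03}. For arbitrary varieties, the closest result we
know is the inequality $r(X)\le d-1$ of Vasconcelos in characteristic
zero \cite{Vas96}. His argument uses that powers of linear forms span
the space of all forms, which fails in small characteristic. In every
characteristic, the theorem of Eakin and Sathaye \cite{ES76} and
Chardin's bound on Hilbert functions \cite{Cha89} give
$r(X)\le(n+1)(d-1)$.

Several ingredients below come from earlier work. Caviglia deduced the
Eakin--Sathaye theorem from Green's restriction theorem \cite{Cav06},
and Hoa and Trung approached it through Borel-fixed ideals \cite{HT03}.
Proposition \ref{small} refines their arguments. Cones as equations go
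back to Mumford \cite{Mum70}, and those from inner projections were
studied by Noma \cite{Nom10}. Koll\'ar gives an example of the
deficiency of cone equations in characteristic $p$ \cite[\S4]{Kol99}.
The product in Chapter 2 is analogous to the one in the Benson--Fogarty
proof of Noether's bound \cite{Fog01}. Lemma \ref{frob} is an instance
of the familiar use of Frobenius to prove global generation, as in
\cite{Kee08}.

We do not prove (EG) when $n\ge2$ and $d-e<(2n+3)^{n+1}$. In that range
we obtain only the weaker inequalities stated above.

\chapter{Hilbert function of the Artinian reduction}

This chapter bounds $\dim A_m$ and proves Theorem \ref{cast}. The
notation is that of the introduction, and the characteristic is
arbitrary.

We use the following forms of Bertini's theorem. A general hyperplane
section of an integral variety of dimension at least two is integral.
A general $\bP^e$ meets $X$ transversally in $d$ smooth points, and
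these points span it.

\section{Preliminaries.}

\subsection{The theorems of Macaulay, Gotzmann and Green.}
Fix $m\ge1$. Each integer $c\ge0$ has a unique Macaulay representation
$c=\sum_{i=1}^m\binom{c_i}{i}$ with $c_m>\dots>c_1\ge0$. The order of
the integers is the lexicographic order of the sequences
$(c_m,\dots,c_1)$. Let $G=S/\fa$ be a graded quotient of a polynomial
ring, and let $c=\dim G_m$. We need the following facts
\cite[\S\S4.2, 4.3]{BH98}.

\begin{itemize}
\item[(M)] If $c\le m$, then $\dim G_{m+1}\le c$.
\item[(P)] If $c\le m$, $\dim G_{m+1}=c$ and $\fa$ is generated in
degree $m$, then $\dim G_i=c$ for all $i\ge m$.
\item[(G)] For a general linear form $\ell$, we have
$\dim(G/\ell G)_m\le\sum_i\binom{c_i-1}{i}$. The right side is a
nondecreasing function of $c$.
\end{itemize}

\begin{lem}\label{drop}
Suppose that the forms in $\fa_m$ have no common projective zero, and
that $\dim(S/\fa)_m\le j\le m$. Then $(S/\fa)_{m+j}=0$.
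\end{lem}

\begin{proof}
Let $i\ge m$, and suppose that $c=\dim(S/\fa)_i$ satisfies $0<c\le i$.
The forms in $\fa_i$ have no common zero, so $S/(\fa_i)$ is Artinian.
By (M) and (P), its dimension in degree $i+1$ is less than $c$. The
same then holds for its quotient $S/\fa$. Thus the Hilbert function
strictly decreases from degree $m$ until it reaches zero.
\end{proof}

\subsection{The generic initial ideal.}
Take general coordinates
$$y_1>\dots>y_e>x_0>\dots>x_n,$$
and let $\fg$ be the initial ideal of $I$ for the reverse lexicographic
order. A monomial is {\it standard} if it is not in $\fg$. The
following hold in every characteristic
\cite[15.12, 15.20, 15.23]{Eis95}.

\begin{itemize}
\item[(a)] The standard monomials in $y_1,\dots,y_e$ form a basis
of $A$.
\item[(b)] The ideal $\fg$ is Borel-fixed. In particular, suppose that
a variable $z$ occurs with exponent exactly $a$ in a monomial
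$\mu\in\fg$, and that $z'>z$. Then $\mu\,(z'/z)^a\in\fg$.
\end{itemize}

\begin{lem}\label{hilb}
All monomials $x^\alpha$ and $x^\alpha y_i$ are standard. For $m\ge0$,
$$\binom{m+n}{n}+e\binom{m+n-1}{n}\ \le\ \dim R_m\ \le\
\binom{m+n}{n}+(d-1)\binom{m+n-1}{n}.$$
In particular, $\dim R_m\le d\binom{m+n}{n}$.
\end{lem}

\begin{proof}
Suppose that $x^\alpha y_i\in\fg$, and put $a=|\alpha|$. By (b), some
form in $I$ has leading monomial $x_0^ay_i$. Restrict this form to
$\Pi=\{x_1=\dots=x_n=0\}$. By the choice of order, the restriction is
$x_0^a$ times a nonzero linear form. As $x_0$ has no zero on
$X\cap\Pi$, that linear form vanishes on $X\cap\Pi$. This is impossible,
since $X\cap\Pi$ spans $\Pi$. The first assertion and the lower bound
follow.

We prove the upper bound for the larger number $h^0(\cO_X(m))$. A
general hyperplane section $X'$ gives
$$h^0(\cO_X(m))\le1+\sum_{i=1}^mh^0(\cO_{X'}(i)).$$
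For $n=1$ the right side is $1+dm$, as required. For $n\ge2$, sum the
bounds for $X'$ given by induction.
\end{proof}

\section{An upper bound for $\dim A_m$.}

\begin{prop}\label{small}
Let $1\le h\le m$. If $\dim A_m\ge h$, then
$$h\left(m-\frac{N(h-1)}2\right)<N\min\{\,d,\ d-e+m+h-1\,\}.$$
\end{prop}

\begin{proof}
Put $e'=\min\{e,\,m+h-1\}$. Call the last $e'$ of the variables $y_i$
{\it retained}, and the other $y_i$ {\it discarded}.

\step1{There are at least $h$ standard monomials of degree $m$ in the
retained variables.}
By (a), this is clear unless some standard monomial $\mu$ of degree $m$
in the $y_i$ involves a discarded variable. In that case $e'=m+h-1$.
By (b), a standard monomial stays standard if a discarded variable is
replaced, with its whole exponent, by a retained variable that does not
yet occur. Replace in this way all but one of the discarded variables
in $\mu$. At most $m-1$ retained variables now occur. So there are at
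least $h$ choices for the last replacement, and they give distinct
monomials.

\step2{Removal of the discarded variables.}
Let $G$ be the quotient of $k[y,x]/\fg$ by the discarded variables. Its
ideal is Borel-fixed. A general $N$-dimensional space of linear forms
is a Borel translate of $\langle x_0,\dots,x_n\rangle$. By Step 1, the
quotient of $G$ by $N$ general linear forms therefore has dimension at
least $h$ in degree $m$.

The standard monomials $x^\alpha y_i$ with $y_i$ discarded vanish in
$G$. Hence Lemma \ref{hilb} gives
\begin{equation}\label{up}
\dim G_m\le\dim R_m-(e-e')\binom{m+n-1}{n}
\le(d-e+e')\binom{m+n}{n}.
\end{equation}

\step3{A lower bound for $\dim G_m$.}
We claim that
\begin{equation}\label{low}
\dim G_m\ge\sum_{i=0}^{h-1}\binom{m-i+N}{m-i}.
\end{equation}
Suppose not. Then the Macaulay representation of $\dim G_m$ agrees with
this sum in its first $h'$ terms, for some $h'<h$, and each later term
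$\binom{c_l}{l}$ has $c_l<l+N$. Apply (G) $N$ times. The first $h'$
terms become $1$ and the others become $0$. This contradicts Step 2.

For $0\le i<h$ we have
$$\binom{m-i+N}{N}=\binom{m+N}{N}\prod_{l=1}^N\left(1-\frac i{m+l}\right)
\ge\binom{m+n}{n}\,\frac{m+N}{N}\left(1-\frac{Ni}m\right).$$
Sum over $i$, and compare \eqref{up} with \eqref{low}. The result is
$$\frac{m+N}{m}\;h\left(m-\frac{N(h-1)}2\right)\le N(d-e+e').$$
The right side is positive and $(m+N)/m>1$, so the proposition follows.
\end{proof}

\section{The bound of Castelnuovo type.}

\subsection{The base locus.}
Put $M=N\max\{d/e,\,2\sqrt d\}$.

\begin{lem}\label{base}
If $m\ge M$, the common zero set of $I_m$ has dimension $n$.
\end{lem}

\begin{proof}
Suppose that it contains an integral variety $W$ of dimension $n+1$.

\smallskip\noindent\underline{Case 1}. {\it $W$ contains $X$.}
Then $W$ is nondegenerate of codimension $e-1$. Apply the lower bound
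of Lemma \ref{hilb} to $W$; it is trivially valid if $e=1$. The
coordinate ring of $W$ has, in degree $m$, dimension at least
$$\binom{m+N}{N}+(e-1)\binom{m+n}{N}>\frac{em}{N}\binom{m+n}{n}
\ge d\binom{m+n}{n}\ge\dim R_m .$$
This contradicts $I_m\subset I(W)_m$.

\smallskip\noindent\underline{Case 2}. {\it There is a point
$P\in X\setminus W$.} Then $e\ge2$. Project to $\bP^{n+2}$ from a
center that misses both $X$ and the cone over $W$ with vertex $P$. The
image $W'$ of $W$ is an irreducible hypersurface that does not contain
the image of $P$. Since $m\ge(n+2)\sqrt d$,
$$\binom{m+n+2}{n+2}=\frac{(m+n+1)(m+n+2)}{(n+1)(n+2)}\binom{m+n}{n}
>\dim R_m .$$
So the image of $X$ lies on a hypersurface of degree $m$, and hence on
an irreducible one of degree at most $m$. The latter differs from $W'$.
Its equation pulls back to an element of $I$, of degree at most $m$,
that does not vanish on $W$. This is again a contradiction.
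\end{proof}

\subsection{Proof of Theorem \ref{cast}.}
Put $m=\lceil M\rceil$ and $h=\lceil\sqrt d\,\rceil$. Then $h\le m$ and
$N(h-1)/2<m/4$, so
$$h\left(m-\frac{N(h-1)}2\right)>\sqrt d\cdot\frac34\cdot2N\sqrt d>Nd.$$
Proposition \ref{small} gives $\dim A_m\le h-1$. By Lemma \ref{base},
the forms in $I_m$ have no common zero on the general linear space
$\{x_0=\dots=x_n=0\}$. Lemma \ref{drop} now gives $A_{m+h-1}=0$. Hence
$r(X)\le m+h-2<M+\sqrt d$. \qed

\section{Examples.}\label{examples}

Both examples rest on one observation. If every form in $I_m$ vanishes
on some fixed variety of dimension $n+1$, then $A_m\ne0$, because that
variety meets $\{x_0=\dots=x_n=0\}$.

\begin{exa}
Embed $W=\bP^1\times\bP^n$ by $\cO(a,1)$. Let $X$ be a general divisor
of bidegree $(b,1)$, where $b>a\ge1$. Then $X$ is smooth and
nondegenerate, with $e=Na$ and $d=b+na$. If $ma<b$, every form in $I_m$
vanishes on $W$. Therefore
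$$r(X)\ge\frac ba-1=\frac{Nd}{e}-N .$$
Letting $b$ grow shows that the leading term of Theorem \ref{cast} is
sharp. For $a=1$ the inequality reads $r(X)\ge d-e$.
\end{exa}

\begin{exa}
Let $K\ge2$, and let $X$ be the monomial curve with exponents
$$0,\ 1,\ K,\ K^2,\ K^2+1,\ \dots,\ 2K^2 .$$
Here $d=2K^2$ and $e=K^2+2$, so $Nd/e<4$. The monomials of degree $K-1$
in the first three coordinates have distinct weights, all less than
$K^2$. Every other monomial of that degree has weight at least $K^2$.
So $I_{K-1}$ vanishes on the plane of the first three coordinates, and
$r(X)\ge K-1=\sqrt{d/2}-1$.
\end{exa}

\chapter{Lifting equations from a linear section}

This chapter constructs equations of $X$ whose restrictions to a
general $\bP^e$ are prescribed products of linear forms. Throughout the
chapter, $k$ has characteristic $p>0$ and $e\ge2$.

\section{Linear maps on a generically finite cover.}

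\begin{lem}\label{frob}
Let $Y$ be a normal projective variety, and let $g:Y\to\bP^n$ be
surjective and generically finite. Put $L=g^*\cO(1)$. Let $D$ be a
Cartier divisor such that $L-D$ is big, and put
$\mathcal F=g_*\cO_Y(D)$. Then, for a general point $u\in\bP^n$, every
linear functional on $\mathcal F\otimes k(u)$ is induced by a
homomorphism $\mathcal F\to\cO_{\bP^n}$.
\end{lem}

\begin{proof}
It suffices to embed $\mathcal F$ in a trivial bundle, since the
embedding is then injective on the fiber at a general point.

The sheaf $g_*\cO_Y$ is torsion-free. So it embeds in
$\cO(l-1)^{\oplus c}$ for some $l$ and $c$. Since $L-D$ is big, there
is a nonzero section $\sigma$ of $q(L-D)-lL$ for every sufficiently
large power $q$ of $p$. Write $F$ for the $q$-th power Frobenius
morphism. The map $f\mapsto\sigma f^q$ is an injective homomorphism
$$\cO_Y(D)\longrightarrow F_*\cO_Y\big((q-l)L\big).$$
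Applying $g_*$, we embed $\mathcal F$ in
$F_*\cO_{\bP^n}(q-1)^{\oplus c}$.

The sheaf $F_*\cO_{\bP^n}(q-1)$ is a direct sum of line bundles. It has
one summand $\cO(-i)$ for each monomial of degree $q-1+qi$ whose
exponents are all less than $q$. Only $i\ge0$ can occur, and $\cO(-i)$
then embeds in $\cO$.
\end{proof}

\section{The lifting statement and its proof.}

\subsection{Setting.}\label{setting}
Fix an integer $t\ge d-e+1$. Let $\Pi\cong\bP^e$ be a linear space with
the following properties, which hold for general $\Pi$.
\begin{itemize}
\item[(i)] $\Pi$ meets $X$ transversally in a set $\Gamma$ of $d$
smooth points that span $\Pi$.
\item[(ii)] The restriction map $I_t\to H^0(\cO_\Pi(t))$ has the
largest rank that occurs for an $e$-plane.
\end{itemize}
Denote the image of this map by $I_t|_\Pi$. Let $Z\subset\Gamma$
consist of $e-1$ linearly independent points, and put
$$B=\Gamma\cap\langle Z\rangle,\qquad
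\Gamma\setminus B=\{P_1,\dots,P_s\}.$$
We do not assume that $\Gamma$ is in linearly general position, so $B$
may be larger than $Z$. In any case $1\le s\le d-e+1\le t$. Let
$\ell_a$ be an equation of the hyperplane $\langle Z,P_a\rangle$
of $\Pi$.

\subsection{Statement and proof.}

\begin{prop}\label{lift}
Let $C\subset\{1,\dots,s\}$ satisfy
\begin{equation}\label{big}
s>(t-s+1)\big((|C|+1)^n-1\big).
\end{equation}
For $a\in C$, let $\lambda_a$ be any linear form on $\Pi$ that vanishes
at $P_a$. Let $Q$ be any form of degree $t-s$ on $\Pi$. Then
$$Q\prod_{a\notin C}\ell_a\prod_{a\in C}\lambda_a\ \in\ I_t|_\Pi .$$
\end{prop}

\begin{proof}
\step1{Choice of coordinates.}
The coordinates in this proof are adapted to $\Pi$ and $Z$. Choose
linear forms as follows.
\begin{itemize}
\item The forms $x_1,\dots,x_n$ define $\Pi$.
\item The forms $x_0,y_e$ define $\langle Z\rangle$ in $\Pi$, and
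$x_0(P_a)\ne0$ for all $a$.
\item For $i<e$, the form $y_i$ is nonzero at the $i$-th point of $Z$
and zero at the other points of $Z$.
\end{itemize}
The linear forms on $\Pi$ that vanish at $P_a$ are spanned by the forms
$y_i-(y_i/x_0)(P_a)\,x_0$ with $1\le i\le e$. The one with $i=e$ is
$\ell_a$, up to a scalar. By multilinearity, it suffices to treat
\begin{equation}\label{target}
Q\prod_{a=1}^s\big(v_a-(v_a/x_0)(P_a)\,x_0\big),
\end{equation}
where $v_a\in\{y_1,\dots,y_e\}$, and $v_a=y_e$ for $a\notin C$.

\step2{Construction of the cover.}
The forms $x_0,\dots,x_n$ cut out the reduced set $B$ on $X$. Let
$\widetilde X$ be the blowup of $X$ along $B$, with exceptional divisor
$E=\sum_{z\in B}E_z$. Let $H$ be the pullback of the hyperplane class.
The forms $x_i$ define a morphism $\pi:\widetilde X\to\bP^n$ with
$\pi^*\cO(1)=H-E$.

At each point of $\Gamma$, the forms $x_1,\dots,x_n$ give local
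parameters on $X$. So the fiber of $\pi$ over $o=(1:0:\dots:0)$ is
$\{P_1,\dots,P_s\}$, and $\pi$ is \'etale at these points. As $\pi$ is
proper, it is finite \'etale of degree $s$ over an open neighborhood
$\Omega$ of $o$. We take $\Omega$ disjoint from $\pi(E)$ and from
$\{x_0=0\}$.

The orderings of the fibers form a finite \'etale cover of $\Omega$.
Let $Y^\circ$ be its connected component containing
$w_0=(P_1,\dots,P_s)$. Let $Y$ be the normalization of the closure of
$Y^\circ$ in $\widetilde X^s$. The projections $p_a:Y\to\widetilde X$
are surjective and generically finite. The map $g=\pi\circ p_a$ does
not depend on $a$, and $g^{-1}(\Omega)=Y^\circ$. Put
$$L=g^*\cO(1),\qquad D_a=\sum_{z\in B,\ v_a(z)\ne0}E_z,\qquad
D=\sum_{a=1}^sp_a^*D_a .$$
Note that $D_a=0$ for $a\notin C$.

\step3{The divisor $L-D$ is big.}
This is clear if $C$ is empty. Otherwise put $c=|C|$. Fix $a\in C$, and
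let $\kappa$ be the number of components of $D_a$. The form $v_a$ is
nonzero at no more than one point of $Z$, so
$$\kappa\le1+|B|-(e-1)=d-e+2-s\le t-s+1 .$$
Consider the elements of $R_m$ that vanish to order $m$ at each point
of $B$, and to order $(c+1)m$ at the $\kappa$ points below $D_a$. They
give sections of $m(H-E-cD_a)$. Since these points are smooth, the
elements form a space of dimension at least
$$\Big(d-|B|-\kappa\big((c+1)^n-1\big)\Big)\frac{m^n}{n!}+O(m^{n-1}).$$
The leading coefficient is positive by \eqref{big}. Thus $H-E-cD_a$ is
big, and so is
$$c\,(L-D)=\sum_{a\in C}p_a^*(H-E-cD_a).$$

\step4{Construction of equations of $X$.}
Multiply the section $\pi^*x_0$ of $\pi^*\cO(1)$ by the rational
function $v_a/x_0$. The resulting rational section $\widetilde v_a$ has
divisor $\operatorname{div}_H(v_a)-E\ge-D_a$. We can therefore expand
$$\prod_{a=1}^s\big(v_a-p_a^*\widetilde v_a\big)
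=\sum_\gamma b_\gamma\,y^\gamma,\qquad
b_\gamma\in H^0\big(Y,(s-|\gamma|)L+D\big),$$
where $y_1,\dots,y_e$ are treated as indeterminates. A homomorphism
$\varphi:g_*\cO_Y(D)\to\cO_{\bP^n}$ sends $b_\gamma$ to a form of
degree $s-|\gamma|$ in $x_0,\dots,x_n$. We obtain a form of degree $s$
on $\bP^{n+e}$,
$$\Phi_\varphi=\sum_\gamma\varphi(b_\gamma)\,y^\gamma .$$

For $u=(1:u_1:\dots:u_n)\in\Omega$, let $\Pi_u$ be the $e$-plane given
by $x_i=u_ix_0$ for $1\le i\le n$. It has coordinates
$x_0,y_1,\dots,y_e$. For $w\in g^{-1}(u)$, put
$$\Psi_w=\prod_{a=1}^s\big(v_a-(v_a/x_0)(p_a(w))\,x_0\big).$$
The fiber of $g_*\cO_Y(D)$ at $u$ is the space of functions on
$g^{-1}(u)$. So $\varphi$ acts on it by
$f\mapsto\sum_w\varphi_wf(w)$ for certain scalars $\varphi_w$, and
\begin{equation}\label{restr}
\Phi_\varphi|_{\Pi_u}=\sum_{w\in g^{-1}(u)}\varphi_w\Psi_w .
\end{equation}
The $a$-th factor of $\Psi_w$ vanishes at $p_a(w)$, so $\Psi_w$
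vanishes on all of $\pi^{-1}(u)$. By \eqref{restr}, the form
$\Phi_\varphi$ vanishes on the dense subset $\pi^{-1}(\Omega)$ of $X$.
Hence $\Phi_\varphi\in I_s$.

\step5{Specialization to $\Pi$.}
By Step 3 and Lemma \ref{frob}, the scalars $\varphi_w$ can be
prescribed freely when $u$ is general. Regard $Q$ as a form in
$x_0,y_1,\dots,y_e$. Then \eqref{restr} shows that
\begin{equation}\label{member}
Q\,\Psi_w\in I_t|_{\Pi_{g(w)}}
\end{equation}
for all $w$ in a dense open subset of $Y^\circ$. By (ii), the spaces on
the right have constant dimension near $w_0$. There they form a
subbundle of the trivial bundle with fiber $k[x_0,y]_t$, so
\eqref{member} is a closed condition. It therefore holds at $w_0$,
where $Q\,\Psi_{w_0}$ is the form \eqref{target}.
\end{proof}

\chapter{The bound (EG)}

We now combine Propositions \ref{small} and \ref{lift}. The
characteristic is again arbitrary.

\section{A vanishing criterion.}

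\begin{prop}\label{crit}
Let $t\ge5N^3$ be an integer that satisfies one of the following:
\begin{enumerate}
\item $t\ge d-e+1$ and $t\ge2N(2N+1)^n$;
\item $t\ge d-e+1+2N$.
\end{enumerate}
Then $A_t=0$.
\end{prop}

\begin{proof}
If $e=1$, then $A\cong k[y]/(y^d)$ and the assertion is clear. Assume
$e\ge2$, and put
$$j=2N,\qquad m=t-j .$$
Note that $m\ge j+1$.

\step1{Reduction to positive characteristic.}
Suppose that $k$ has characteristic zero. Choose a graded model of $R$
over a finitely generated subring $T\subset k$. After localizing $T$,
the graded pieces are free and the geometric fibers are domains. Each
such fiber is then the coordinate ring of a nondegenerate variety with
the same $n$, $e$ and $d$.

The $N$-tuples of linear forms make up an affine space over $T$, which
is irreducible. The tuples whose ideal contains the whole piece of
degree $t$ form an open subset. If this subset meets a closed fiber, it
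meets the generic fiber. So we may assume that $k$ has positive
characteristic.

\step2{We have $\dim A_m\le j$.}
Otherwise, apply Proposition \ref{small} with $h=2N+1$. Since
$d-e\le t-1$, it gives
$$(2N+1)(m-N^2)<N(2t-1)=N(2m+4N-1).$$
Thus $t=m+2N<2N^3+5N^2+N$. The right side is at most $5N^3$ because
$N\ge2$. This contradicts the hypothesis on $t$.

\step3{Equations with $j$ free factors.}
Take a general $\Pi$ as in \ref{setting}. For each independent set
$Z\subset\Gamma$ of $e-1$ points, choose $C\subset\{1,\dots,s\}$ with
$$|C|=\max\{0,\ j-(t-s)\}.$$
If this number is zero, \eqref{big} is trivial. This is always so under
hypothesis (2), since $s\le d-e+1$. If it is positive, hypothesis (1)
holds. We then have $|C|\le j$, $t-s+1\le j$ and
$$s\ge t-j+1>j\big((j+1)^n-1\big).$$
So $C$ exists and \eqref{big} holds. In either case, put
$$F_Z=\prod_{a\notin C}\ell_a .$$
Its degree is $s-|C|\le m$.

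The common zero set $\Sigma\subset\Pi$ of all the $F_Z$ is a finite
union of linear spaces. We claim that it contains no line. Given a line
in $\Pi$, we can choose $Z$ so that the line and $Z$ together span
$\Pi$, because $\Gamma$ spans $\Pi$. Each $\ell_a$ vanishes on $Z$, so
it does not vanish identically on the line, and neither does $F_Z$.
Therefore $\Sigma$ is finite.

\step4{Restriction to a hyperplane of $\Pi$.}
Let $\Lambda\subset\Pi$ be a general hyperplane. It misses
$\Gamma\cup\Sigma$. Since $\Pi$ is general, $\Lambda$ is a general
linear space of codimension $N$ in $\bP^{n+e}$. Thus $A=S/\overline I$,
where $S$ is the coordinate ring of $\Lambda$ and $\overline I$ is the
image of $I$.

As $P_a\notin\Lambda$, every linear form on $\Lambda$ extends to one on
$\Pi$ that vanishes at $P_a$. Proposition \ref{lift} therefore gives
\begin{equation}\label{free}
F_Z|_\Lambda\cdot S_{t-\deg F_Z}\subset\overline I_t .
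\end{equation}
Let $\fa\subset S$ be generated by $\overline I$ and all the
$F_Z|_\Lambda$. The forms in $\fa_m$ have no common zero, since
$\deg F_Z\le m$ and $\Lambda\cap\Sigma=\emptyset$. Step 2 gives
$\dim(S/\fa)_m\le j$. By Lemma \ref{drop}, $(S/\fa)_t=0$. Finally,
$\fa_t=\overline I_t$ by \eqref{free}. Hence $A_t=0$.
\end{proof}

\section{Proof of Theorem \ref{main}.}

For assertion (2), take $t=\max\{d-e+2N,\ 5N^3\}+1$ in Proposition
\ref{crit}.

For assertion (1), suppose first that $n=1$. Integral nondegenerate
curves satisfy $\operatorname{reg}R\le d-e$ in every characteristic
\cite{GLP83}, and $r(X)\le\operatorname{reg}R$ \cite{Tru87}. Now
suppose that $n\ge2$, and take
$$t=\max\{d-e,\ (2N+1)^N\}+1 .$$
Then $t>(2N+1)^3>5N^3$ and $t>2N(2N+1)^n$. Proposition \ref{crit} gives
$A_t=0$, that is, $r(X)\le\max\{d-e,\ (2n+3)^{n+1}\}$. \qed

\renewcommand{\bibname}{References}
\end{document}
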